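# A sharp, model-independent bound on multi-nucleon uncertainties at the NOνA experiment

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how much multi-nucleon (MN) effects, such as 2p2h excitations and RPA screening, can disturb the disappearance measurement at an experiment like NOνA when no nuclear model is assumed. We introduce an extrapolation that needs no migration matrix: far detector data smeared with the near flux are compared with near detector data smeared with the oscillated flux. Its error obeys a bound computed from near detector data alone. For a Gaussian beam of energy $E$ and width $\sigma$, the error is that of an energy shift of at most about $q\sigma^2/(EE_\mu)$, where $q$ is the momentum transfer. For a narrow beam and negligible muon mass, we prove that no extrapolation of muon data has a smaller worst-case error. With NOνA-like inputs the shift is 0.4–0.8% for $q=0.3$–$0.5$ GeV. We also prove that, for a kinematically contained sample, measuring the direction of one hadron makes the extrapolation exact with a single flux. The results are analytic and assume a known flux and exact muon kinematics.

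## I. Introduction

Long-baseline experiments measure $\theta_{23}$ and $\Delta m^2_{32}$ by comparing the spectra at a near detector (ND) and a far detector (FD). The neutrino energy must be inferred from the products of a collision with a nucleus. Two-particle–two-hole (2p2h) excitations, long-range (RPA) correlations and final state interactions all distort this inference [2–4].

Deka, Singh, Sarma and Bora [1] studied these effects for NOνA with the GENIE generator. They extrapolated from ND to FD with migration matrices and compared the contours for pure quasi-elastic (QE) scattering and two 2p2h models. They found that the contours depend on the model and widen as the efficiency falls. A comparison of three models, however, does not bound the error made when nature follows none of them.

Later analyses share this limitation. The ten-year NOνA result estimates its cross-section uncertainty by varying the parameters of a tuned generator [5]. Tuning to ND data can leave a bias when the underlying model is wrong [6,7].

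Several approaches reduce the reliance on models. The PRISM technique combines many off-axis fluxes [8], which requires a movable or very extended ND. Hackett et al. learn the structure functions from ND lepton data and find no significant bias in closure tests with a toy model, but give no guarantee for other responses [9]. The low-ν method uses the weak energy dependence of the cross section at small energy transfer, with corrections taken from models [10]. Verma bounds the energy resolution of a single event from below [11], which does not settle the bias of a near–far comparison.

In this work we treat all nuclear responses at once, with one flux. We obtain:

- an extrapolation whose nuclear error is bounded by ND data and is of second order in the beam width (Theorems 1 and 2);
- a matching lower bound for every method of extrapolating muon data (Theorem 3);
- an exact extrapolation when a hadron direction is also measured (Theorem 4).

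To our knowledge these results are new. The helicity decomposition and its positivity are classical [12], as is the azimuthal structure of semi-inclusive scattering [13]. Smearing each of two signals with the other's kernel is borrowed from blind channel identification [14]. The transport estimate in Theorem 2 is a one-dimensional case of a known property of log-concave measures [15], which we prove directly.

Section II describes the experiment and our assumptions. Section III derives what positivity implies for MN interactions. Section IV gives the extrapolation and the resulting bounds on the parameters. Section V contains the optimality and exact cancellation results and the numerical estimates. We conclude in Section VI.

## II. The NOνA Experiment

NOνA has two functionally identical detectors, 1 km and 810 km from the NuMI target and 14.6 mrad off axis [5]. The beam is narrow, with a mean energy of 1.86 GeV [16]. We idealise the experiment as follows.

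1. Scattering proceeds by one-$W$ exchange on unpolarised nuclei at rest, with the same composition in both detectors. Radiative and Coulomb corrections are neglected.
2. The ND flux $\Phi(E)$ is known, bounded and confined to $I=[E_1,E_2]$, with $E_1>0$. Backgrounds, including neutrinos outside $I$, are neglected.
3. The muon momentum is measured exactly in an acceptance region $\mathcal A$, with known non-zero efficiency $\epsilon$.
4. The response to hadrons may be unknown, but it is isotropic and the same in both detectors. This is not needed if only the muon is used.

The beam runs along $z$. For a muon of mass $m$ and energy $E_\mu$, define

$$u=E_\mu-p_z,\qquad v=\frac{p_T^2}{u}=2E_\mu-u-\frac{m^2}{u}.$$

We take $v$ to be bounded away from zero on $\mathcal A$. For $m=0$, $v=E_\mu(1+\cos\theta_\mu)$. The transfers to the nucleus are

$$\omega=E-E_\mu\ge0,\qquad y\equiv Q^2+m^2=2Eu,\qquad q=\sqrt{\omega^2+Q^2}. \tag{1}$$

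## III. Multi-nucleon Interactions

Let $h$ denote any rotation-invariant hadronic observables, such as the visible energy or the number of protons. Write $\xi=(\omega,y,h)$. All nuclear dynamics, and any selection made with $h$, enter through the hadronic tensor $W^{\mu\nu}(\xi)\,d\mu(\xi)$, where $\mu$ is a positive measure. We call this the *response*. It is positive semidefinite, invariant under rotations about $\mathbf q$, and independent of $E$. Arbitrary 2p2h strength, RPA screening, short-range correlations and undetected neutrons are all included.

In the Breit frame the transfer is $(0,0,0,Q)$ and the neutrino momentum is $k=\frac{y}{2Q}(x,s,0,1)$. Boosting to the laboratory gives

$$x=\frac{2EQ^2/y-\omega}{q},\qquad s^2=x^2-1=\frac{2Q^2}{yq^2}\,Ev. \tag{2}$$

The lepton tensor is $L^{\mu\nu}=k^\mu p^\nu+p^\mu k^\nu-g^{\mu\nu}y/2\pm i\epsilon^{\mu\nu\alpha\beta}k_\alpha p_\beta$. With $\kappa=m^2/Q^2$, the components that contribute are, in units of $y/4$,

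$$L_{\pm}=(x\pm1)^2+\kappa s^2,\qquad L^{00}=2s^2+2\kappa x^2,\qquad L^{03}=2\kappa x,\qquad L^{33}=2\kappa.$$

Here $\pm$ labels the two transverse helicities. By positivity there are vectors $a,b$ with $\|a\|^2=2W^{00}$, $\|b\|^2=2W^{33}$ and $\mathrm{Re}(a,b)=2\,\mathrm{Re}\,W^{03}$. Absorbing factors independent of $E$ into $\mu$, we have $d\sigma=E^{-2}f\,d\mu$, where

$$f=W_+(x+1)^2+W_-(x-1)^2+w_0s^2+T, \tag{3}$$

$$T=\kappa\|xa-b\|^2,\qquad w_0=\|a\|^2+\kappa(W_++W_-).$$

Antineutrinos only interchange $W_+$ and $W_-$.

To obtain the best constant we assume that the spin-0 response $W^{33}$ is not anomalously large:

$$m^2\,(W^{33}-W^{00}-W_+-W_-)\le 2Q^2W^{00}. \tag{C}$$

This is automatic for $m=0$ and for a conserved current. We show below how to drop it.

**Lemma 1.** Write $d\sigma=(v/E)\,\rho_\xi(E)\,d\mu(\xi)$. Under (C),

$$|\partial_E\ln\rho_\xi|\le\lambda(E,\xi)\equiv\frac{2q}{Ev}. \tag{4}$$

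Moreover, for two allowed energies $E<E'$,

$$|\rho_\xi(E)-\rho_\xi(E')|\le\lambda(E,\xi)\,(E'-E)\,\min\{\rho_\xi(E),\rho_\xi(E')\}. \tag{5}$$

*Proof.* By (2), $\rho\propto f/s^2$ at fixed $\xi$. Differentiating (3) gives

$$s^4\,\partial_x(f/s^2)=-2W_+(x+1)^2+2W_-(x-1)^2+2\kappa\,\mathrm{Re}(xb-a,\;xa-b). \tag{6}$$

We have $\|xb-a\|^2=\|xa-b\|^2+s^2(\|b\|^2-\|a\|^2)$. The last term of (6) therefore has modulus at most $2T+\kappa s^2(\|b\|^2-\|a\|^2)$.

Condition (C) says that $\kappa(\|b\|^2-\|a\|^2)\le2w_0$. So (6) has modulus at most $2f$, that is, $|\partial_x\ln\rho|\le2/s^2$. By (2), $(2/s^2)\,\partial_Ex=\lambda$, which proves (4).

Integrating in $x$, the larger of $\rho(E),\rho(E')$ is at most the smaller times

$$\frac{(x+1)(x'-1)}{(x-1)(x'+1)}=1+\frac{2(x'-x)}{(x-1)(x'+1)}\le1+\frac{2(x'-x)}{s^2}.$$

Since $x$ is linear in $E$, this is (5). ∎

Without (C), write $xb-a=s^2a-x(xa-b)$. The last term of (6) is then at most $2\sqrt\kappa\,s^2\|a\|\sqrt T+2xT\le(2x+\sqrt\kappa\,s)(w_0s^2+T)$. Hence (4) always holds with $\lambda$ replaced by $\gamma\lambda$, where $\gamma=x+\sqrt\kappa\,s/2$. In (5), the factor $\lambda(E'-E)$ becomes $\exp\!\big(\int_E^{E'}\gamma\lambda\big)-1$. Theorems 1 and 2 hold for every response with these replacements.

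For forward muons, $\lambda\simeq q/(EE_\mu)$. MN effects can thus move strength anywhere in $\xi$, but they can change the energy dependence at fixed $\xi$ only slightly.

## IV. Physics and Analysis Details of this work

### A. Oscillation Analysis

The FD flux, including relative exposure, is $\Phi(E)\Pi(E)$ with $\Pi=RP$. Here $R$ is the known far-to-near ratio and $P$ is the survival probability. The theorems hold for any continuously differentiable $\Pi$, including three-flavour oscillations in matter. When discussing parameters we use

$$P=1-A\sin^2(K/E),\qquad K=|\Delta m^2|L/4. \tag{7}$$

Here $A=4|U_{\mu3}|^2(1-|U_{\mu3}|^2)$ with $|U_{\mu3}|=\cos\theta_{13}\sin\theta_{23}$, and $\Delta m^2$ equals $\Delta m^2_{32}$ up to the known solar correction.

### B. Energy Reconstruction

We do not assign an energy to each event. Let $\phi\propto\Phi/E$ be normalised to one, with the constant absorbed into $\mu$. Pair each event with an auxiliary energy $E'$ distributed according to $\phi$, and form

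$$X=E_\mu+E'=E+E'-\omega,\qquad Y=\frac{u}{E'}=\frac{y}{2EE'}. \tag{8}$$

The first expression for each variable is observable. The second shows that **at fixed $\xi$, both are unchanged when the true and auxiliary energies are swapped.** This holds however much energy the nucleus takes.

Let $g(X,Y,h)$ be a bounded test function, for example the indicator of a bin. We call $g$ *admissible* if the muon $(E_\mu,u)=(E-\omega,\,y/2E)$ lies in $\mathcal A$ whenever $\xi$ belongs to the response, $E,E'\in I$ and $g\ne0$. There are two simple sufficient conditions.

- Suppose that $\mathcal A$ contains the region $E_\mu\ge E_c$, $u_1\le u\le u_2$. Since $E_\mu=X-E'$ and $u=YE'$, any $g$ supported in $X\ge E_2+E_c$ and $u_1/E_1\le Y\le u_2/E_2$ is admissible for every response.
- Call a sample *contained* if each of its $(\omega,y)$ gives a muon in $\mathcal A$ at every $E\in I$. For such a sample every $g$ is admissible.

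### C. Extrapolation Technique

Give each event the weight $1/(\epsilon v)$. Define the expected sums

$$F_g=\mathbb E\sum_{\rm FD}\frac1{\epsilon v}\int dE'\,\phi(E')\,g,\qquad N_g=\mathbb E\sum_{\rm ND}\frac1{\epsilon v}\int dE'\,\phi(E')\,\Pi(E')\,g. \tag{9}$$

The extrapolation predicts $F_g$ by $N_g$. We call it the *swap extrapolation*.

For any function $G$ of the pair, write

$$\langle G\rangle=\int d\mu(\xi)\iint dE\,dE'\,\phi(E)\phi(E')\,\rho_\xi(E)\,G,$$

where the integral runs over accepted muons. By Lemma 1, $F_g=\langle g\,\Pi(E)\rangle$ and $N_g=\langle g\,\Pi(E')\rangle$. If $G$ depends only on $(E',X,Y,h)$, then $\langle G\rangle$ is the mean of a sum over ND events.

Define also

$$\mathcal M=\lambda(\min\{E,E'\},\xi)\;|E-E'|\;|\Pi(E)-\Pi(E')|.$$

By (8), this is a known function of $(E,E',X,Y)$.

**Theorem 1.** For every response obeying (C) and every admissible $g$,

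$$|F_g-N_g|\le\tfrac12\langle|g|\,\mathcal M\rangle. \tag{10}$$

Let $B(E';X,Y)\ge0$ be any function with $B(E;X,Y)+B(E';X,Y)\ge\mathcal M$ on the allowed pairs. Then also

$$|F_g-N_g|\le B_g\equiv\langle|g|\,B(E';X,Y)\rangle, \tag{11}$$

and $B_g$ is measured at the ND.

*Proof.* By admissibility, the domain of integration is symmetric in $E$ and $E'$. So is $\phi(E)\phi(E')g$. Averaging the integrand with its swapped copy gives the exact identity

$$F_g-N_g=\tfrac12\int d\mu\iint\phi(E)\phi(E')\,g\,[\Pi(E)-\Pi(E')]\,[\rho_\xi(E)-\rho_\xi(E')]. \tag{12}$$

By (5), the product of the brackets has modulus at most $\mathcal M\min\{\rho(E),\rho(E')\}$. This proves (10).

The same quantity is at most $B(E')\rho(E)+B(E)\rho(E')$. These two terms have equal integrals by symmetry, which proves (11). ∎

One valid choice is

$$B=2\lambda_{\max}(X,Y)\,\max_I|d\Pi/dE|\;(E'-E_0)^2,$$

where $E_0$ is the mean of $\phi$ and $\lambda_{\max}$ is the largest $\lambda$ compatible with $(X,Y)$. It is valid because $(E-E')^2\le2(E-E_0)^2+2(E'-E_0)^2$.

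Equation (12) shows that neither the size of the 2p2h contribution nor its energy loss causes an error by itself. The only source of error is the energy dependence of $\rho$. For a bell-shaped beam this has a simple interpretation.

**Theorem 2.** Suppose that $-(\ln\phi)''\ge1/\sigma_*^2$ on $I$, as for a truncated Gaussian of width $\sigma_*$. Let $g=g_0(X,h)\,\theta(Y_2-Y)\ge0$ be admissible. Then, under (C),

$$F_g=\langle g\,\Pi(E'+\delta)\rangle,\qquad|\delta|\le\bar\lambda\,\sigma_*^2. \tag{13}$$

The shift $\delta$ depends on the pair but not on $\Pi$. The constant $\bar\lambda$ is the largest $\lambda$ among the selected pairs with the same $\xi$ and $X$.

Such a $g$ has no lower cut on $Y$. It is admissible for contained samples, and for $m=0$ under the first condition of Section IV B with $u_1=0$.

*Proof.* Fix $\xi$ and $\Sigma=E+E'$. Then $X$ is fixed. The conditions $E,E'\in I$ and $Y\le Y_2$ are both upper bounds on $|E-E'|$. They restrict $E$ to an interval $J$ symmetric about $\Sigma/2$, on which $g$ is constant.

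Put $U(e)=-\ln\phi(e)-\ln\phi(\Sigma-e)$, so that $U''\ge2/\sigma_*^2$. On $J$, the conditional densities of $E$ and $E'$ are

$$n(e)\propto e^{-U(e)}\rho(e),\qquad n'(e)\propto e^{-U(e)}\rho(\Sigma-e).$$

Let $c=\bar\lambda\sigma_*^2$. Wherever both $n(e)$ and $n'(e-c)$ are non-zero, (4) gives

$$\frac{d}{de}\ln\frac{n'(e-c)}{n(e)}\ge U'(e)-U'(e-c)-2\bar\lambda\ge0.$$

To the left of this overlap only $n(e)$ is non-zero, and to the right only $n'(e-c)$. Thus $n'(e-c)-n(e)$ changes sign once, from negative to positive.

It follows that each quantile of $E$ is at most the same quantile of $E'$ plus $c$. The argument also holds with $E$ and $E'$ interchanged. Define $E'+\delta$ as the quantile of $E$ that corresponds to $E'$. Then $|\delta|\le c$, and $E'+\delta$ has the conditional distribution of $E$. Integrating over $\xi$ and $\Sigma$ gives (13). ∎

### D. Detector Effect

Any hadronic miscalibration, threshold or neutron loss that obeys assumption 4 is part of the response. It is already covered by Theorems 1 and 2.

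The flux normalisation cancels. A shape error $\Phi\to\Phi e^{\chi(E)}$ common to both detectors multiplies $\rho$ by $e^\chi$. Theorem 2 then holds with $\bar\lambda+\max|\chi'|$ in place of $\bar\lambda$. In this method the energy scale is therefore set by the beam rather than by the calorimeter.

A weighted Poisson sum has variance equal to the expected sum of the squared weights. Lowering a uniform efficiency to $\epsilon$ thus multiplies statistical variances by $1/\epsilon$ and leaves $B_g$ unchanged. At the 31.2% efficiency used in [1], statistical contours are, in the Gaussian limit, 3.2 times larger in area than at full efficiency. The nuclear bound is the same in both cases.

### E. Sensitivity analysis of neutrino oscillation parameters

At the true parameters, (11) gives $F_g-N_g-B_g\le0\le F_g-N_g+B_g$. Both combinations are means of sums over events. Standard one-sided tests on them give confidence regions whose large-sample coverage holds for every response.

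To bound the bias, take two admissible test functions $g_1,g_2\ge0$. Define the observable quantities

$$d_j=\langle g_jR(E')\rangle-F_{g_j},\qquad S_j(K)=\langle g_jR(E')\sin^2(K/E')\rangle,\qquad t_j=\frac{d\ln S_j}{d\ln K}.$$

The fitted values $(\hat A,\hat K)$ solve $d_j=\hat AS_j(\hat K)$.

**Corollary.** Let $(A,K)$ be the true values. Suppose that $B_{g_j}<AS_j(K)$, and put $\eta_j=-\ln[1-B_{g_j}/(AS_j(K))]$. If $t_2-t_1\ge t_*>0$ between $K$ and $\hat K$, then

$$\Big|\ln\frac{\hat K}{K}\Big|\le\frac{\eta_1+\eta_2}{t_*},\qquad\Big|\ln\frac{\hat A}{A}\Big|\le\eta_1+\max|t_1|\,\frac{\eta_1+\eta_2}{t_*}. \tag{14}$$

*Proof.* We have $d_j-AS_j(K)=N_{g_j}-F_{g_j}$, so $|\ln[d_j/(AS_j(K))]|\le\eta_j$ by (11). Subtracting the two logarithms shows that $\ln(S_2/S_1)$ changes by at most $\eta_1+\eta_2$ between $K$ and $\hat K$. This gives the first bound. The second follows from $\hat A=d_1/S_1(\hat K)$. ∎

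## V. Results and Discussion

### 1. No extrapolation of muon data does better

Take $m=0$ and use only the muon. Let $\mathcal S$ be a compact set of $(\omega,y)$ that is the closure of its interior. Assume that $\omega>0$ on $\mathcal S$ and that its muons at energy $E_0$ lie in the interior of $\mathcal A$.

A *predictor* $\hat F$ is any function of the exact ND muon distribution, the flux and $\Pi$. This includes tuned generators and neural networks.

**Theorem 3.** Let $g>0$ be continuous and let $\Pi'(E_0)\neq0$. Let $I$ shrink to $E_0$, and let $\sigma^2$ be the variance of $\phi$. Then

$$\inf_{\hat F}\;\sup_{\text{responses on }\mathcal S}\frac{|F_g-\hat F|}{\langle g\rangle}=\sigma^2\,|\Pi'(E_0)|\,\max_{\xi\in\mathcal S}\lambda(E_0,\xi)\,[1+o(1)]. \tag{15}$$

The swap extrapolation attains this value.

*Proof. Upper bound.* For small $I$ the sample is contained. At fixed $\xi$, the product $g\rho$ varies by a factor $1+o(1)$, uniformly in the response, by continuity and (4). Hence $\langle g(E-E')^2\rangle=2\sigma^2\langle g\rangle[1+o(1)]$. Equation (10) then bounds the error of $N_g$ by the right side of (15).

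*Lower bound.* Choose an interior point $\xi_0=(\omega_0,y_0)$ of $\mathcal S$. For small $I$, the curve

$$\xi(E')=\big(\omega_0+E_0-E',\;y_0E_0/E'\big),\qquad E'\in I,$$

lies in $\mathcal S$. Let $a_-=\max\frac12(\omega-q)$ and $a_+=\min\frac12(\omega+q)$ along this curve. Then $a_-<0<a_+$.

For $a=a_\pm$, the number $x_0=(2a-\omega)/q$ lies in $[-1,1]$ at every point of the curve, and

$$\frac{4(E-a)^2}{q^2}=(x-x_0)^2=\frac{(1-x_0)^2}{4}(x+1)^2+\frac{(1+x_0)^2}{4}(x-1)^2+\frac{1-x_0^2}{2}s^2.$$

This has the form (3) with non-negative coefficients. With $\psi=\Phi/E^2$, the following are therefore two valid responses:

$$\frac{d\sigma_\pm}{d\xi}=\frac{(E-a_\pm)^2}{E^2}\int dE'\,\psi(E')\,(E'-a_\mp)^2\,\delta^2\big(\xi-\xi(E')\big). \tag{16}$$

In both, the muon has $E_\mu=E+E'-\omega_0-E_0$ and $u=y_0E_0/(2EE')$, which are symmetric in $E$ and $E'$. Put

$$\alpha=(E-a_+)(E'-a_-),\qquad\beta=(E-a_-)(E'-a_+).$$

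The ND event densities are $\psi(E)\psi(E')\alpha^2$ and $\psi(E)\psi(E')\beta^2$. The swap turns one into the other, so **the two ND muon distributions are exactly equal**.

For any muon weight $w$, the common ND mean is $\mathcal O_N=\frac12\iint\psi\psi\,w\,(\alpha^2+\beta^2)$. Since $\alpha-\beta=(a_+-a_-)(E-E')$, the FD means differ by

$$\mathcal O_+-\mathcal O_-=\frac{a_+-a_-}{2}\iint\psi(E)\psi(E')\,w\,(\alpha+\beta)(E-E')[\Pi(E)-\Pi(E')]. \tag{17}$$

Take $w$ to be the weight that defines $F_g$, so that $\mathcal O_N=\langle g\rangle$. As $I$ shrinks, $w$ tends to a positive constant and $a_+-a_-\to q$. Also $\alpha,\beta\to\frac14[(2E_0-\omega_0)^2-q^2]=E_0v/2$. Hence

$$\frac{\mathcal O_+-\mathcal O_-}{\langle g\rangle}=2\lambda(E_0,\xi_0)\,\sigma^2\,\Pi'(E_0)\,[1+o(1)]. \tag{18}$$

A predictor returns the same number for both responses, so for one of them it errs by at least half this gap. Taking $\lambda(E_0,\xi_0)$ arbitrarily close to its maximum completes the proof. ∎

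For constant $R$, (7) gives $K\partial_K\Pi=-E\,\partial_E\Pi$. The gap (18) is then cancelled, up to $o(\sigma^2)$, by changing $\Delta m^2$ by the fraction $2\lambda\sigma^2/E_0$ at fixed $\theta_{23}$. Thus $\pm\lambda\sigma^2/E_0$ is the ambiguity in $\Delta m^2$ that this extrapolation error represents.

### 2. A hadron direction removes the error

Suppose that each selected event also carries a unit vector $\mathbf n$ that is built from the hadrons and rotates with them. The direction of the leading proton is an example. It carries information on $E$ because the direction of $\mathbf q$ depends on $E$. In this subsection $m$ is arbitrary and (C) is not needed.

Choose axes in which the muon momentum is $(p_T,0,p_z)$. For real $t$, set

$$\boldsymbol\zeta=\big(c,\;i\sqrt{1+c^2},\;1\big),\qquad c=\frac{t-p_z}{p_T},\qquad H_l(t)=\mathrm{Re}\,(\boldsymbol\zeta\cdot\mathbf n)^l.$$

Then $H_l$ is a polynomial in $t$ of degree at most $l$, with observable coefficients. Also $\boldsymbol\zeta^2=0$, $\boldsymbol\zeta\cdot\mathbf k=E$ and $\boldsymbol\zeta\cdot\mathbf q=E-t$.

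Let $\mathcal V$ be the six-dimensional space spanned by the operators $E^{i+j}\partial_E^{\,j}$ with $i,j\ge0$ and $i+j\le2$.

**Lemma 2.** For $l\ge2$, the cross section at fixed $\xi$, weighted by $H_l(t)$, equals $E^{-2}\mathcal D_{l,\xi}(E-t)^l$ for some $\mathcal D_{l,\xi}\in\mathcal V$ independent of $t$.

*Proof.* Take axis 3 along $\mathbf q$ and axis 1 in the lepton plane. Let $(\vartheta,\varphi)$ be the polar angles of $\mathbf n$. The component $k_3=(E\omega+y/2)/q$ is linear in $E$, and $k_1^2=E^2-k_3^2$.

The lepton tensor is quadratic in $k$. In axes tied to $\mathbf q$ and $\mathbf n$, the hadronic tensor depends only on $(\xi,\vartheta)$. So $E^2d\sigma$ is a quadratic polynomial in $E$, $k_1\cos\varphi$ and $k_1\sin\varphi$. Its part even in $\varphi$ is

$$C_0(E)+k_1C_1(E)\cos\varphi+k_1^2C_2\cos2\varphi,$$

where $C_M$ is a polynomial of degree at most $2-M$. The odd part does not contribute, because $H_l$ is even in $\varphi$.

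Put $\zeta_\pm=\zeta_1\pm i\zeta_2$. These numbers are real and satisfy $\zeta_+\zeta_-=-\zeta_3^2$. We have

$$\boldsymbol\zeta\cdot\mathbf n=\zeta_3\cos\vartheta+\tfrac12\sin\vartheta\,(\zeta_-e^{i\varphi}+\zeta_+e^{-i\varphi}).$$

Expanding the $l$-th power shows that $\int d\varphi\,H_l\cos M\varphi$ is a function of $\vartheta$ times $\zeta_3^{l-M}(\zeta_+^M+\zeta_-^M)$. For $M=0,1,2$ this factor is proportional to

$$\zeta_3^l,\qquad\zeta_1\zeta_3^{l-1},\qquad(2\zeta_1^2+\zeta_3^2)\,\zeta_3^{l-2}.$$

Now substitute $\zeta_3=(E-t)/q$ and $k_1\zeta_1=E-k_3(E-t)/q$. Every resulting term is a multiple of $E^{i+j}(E-t)^{l-j}$ with $i+j\le2$, and hence of $E^{i+j}\partial_E^{\,j}(E-t)^l$. Integration over $\vartheta$ completes the proof. ∎

For a contained sample with $p_T$ bounded away from zero, we can integrate over $\xi$ independently of $E$. The expected sums of $H_l(t)/\epsilon$ at the two detectors are then

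$$\mathcal N_l(t)=\int\psi\;\mathcal D_l(E-t)^l\,dE,\qquad\mathcal F_l(t)=\int\psi\,\Pi\;\mathcal D_l(E-t)^l\,dE. \tag{19}$$

Here $\psi=\Phi/E^2$, and the same $\mathcal D_l\in\mathcal V$ appears in both. At each order, all nuclear physics reduces to six numbers.

**Theorem 4.** For such a sample there is an $l_0$, depending only on $\Phi$, with the following properties.

(a) For $l\ge l_0$, $\mathcal F_l$ is an exact linear function of $\mathcal N_l$, with coefficients that depend only on $\Phi$ and $\Pi$.

(b) If $\mathcal N_l\neq0$ for infinitely many $l$, the ND and FD data determine $\Pi$ almost everywhere on the set where $\Phi>0$, whatever the response.

*Proof.* We first prove a uniqueness statement. Let $\chi$ be bounded and vanish outside $I$, and let $0\neq\mathcal D\in\mathcal V$. Suppose that $\int\chi\,\mathcal Dp=0$ for every polynomial $p$. We claim that $\chi=0$ almost everywhere.

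Polynomials are dense in $C^2(I)$, so the adjoint equation $\mathcal D^*\chi=0$ holds on $(0,\infty)$ in the sense of distributions. If $\mathcal D$ has order zero, the claim is immediate.

Otherwise the leading coefficient of $\mathcal D$ is a multiple of $E^2$ or has the form $E(c_0+c_1E)$. It therefore has at most one zero in $(0,\infty)$. On each side of that zero, $\chi$ is a classical solution of a regular linear differential equation. Each side extends to $0$ or $\infty$, near which $\chi$ vanishes. By uniqueness, $\chi=0$.

Now take $\chi\ne0$. The operators with $\int\chi\,\mathcal Dp=0$ for all $\deg p\le l$ form a decreasing sequence of subspaces of $\mathcal V$. By the claim their intersection is zero. Since $\mathcal V$ is finite dimensional, they vanish from some $l$ onward.

The functions $(E-t)^l$ span the polynomials of degree at most $l$. Taking $\chi=\psi$ therefore shows that $\mathcal N_l$ determines $\mathcal D_l$ linearly for $l\ge l_0$. Inserting $\mathcal D_l$ into (19) proves (a).

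For (b), suppose that $\Pi$ and $\tilde\Pi$ both fit the data, possibly with different responses. For $l\ge l_0$ they share the same $\mathcal D_l$. With $\chi=\psi(\Pi-\tilde\Pi)$, we get $\int\chi\,\mathcal D_l(E-t)^l=0$ for all $t$. If $\chi\neq0$, this forces $\mathcal D_l=0$, and so $\mathcal N_l=0$, for all large $l$. That contradicts the hypothesis. ∎

One may take $l_0=5$ whenever the $6\times6$ matrix $\int\psi\,E^{i+j}\partial_E^{\,j}E^n\,dE$, with $n=0,\dots,5$, is non-singular. This can be checked from the flux alone.

### 3. Size of the uncertainty at NOνA

For $m=0$, $\lambda=4q/[(2E-\omega)^2-q^2]$. Table I evaluates the leading-order expression $\lambda\sigma^2$ at $E_0=1.86$ GeV. The width $\sigma=0.3$ GeV is an illustrative value for the flux peak.

**Table I.** Worst-case equivalent energy shift, and the corresponding ambiguity in $\Delta m^2$ at fixed $\theta_{23}$.

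| $q$ (GeV) | $\omega$ (GeV) | $\lambda$ (GeV$^{-1}$) | $\lambda\sigma^2$ (MeV) | $\lambda\sigma^2/E_0$ |
|---|---|---|---|---|
| 0.3 | 0.05 | 0.090 | 8 | 0.4% |
| 0.5 | 0.25 | 0.170 | 15 | 0.8% |
| 0.8 | 0.45 | 0.318 | 29 | 1.5% |

The strict bound (13) uses the lowest energy in the window and is larger. For the middle row with $E_1=1.3$ GeV and $\sigma_*=0.3$ GeV it is 34 MeV. The bias of a fit in which $\theta_{23}$ also varies is bounded by (14).

By comparison, suppose that a fixed migration matrix misses an extra loss of 200 MeV in 30% of the events. The mean energy is then wrong by 60 MeV, or about 3%, however narrow the beam. The swap extrapolation has no error of this order in the narrow-beam limit.

NOνA quotes a cross-section uncertainty of $^{+0.65}_{-1.10}\times10^{-5}\ \mathrm{eV}^2$ on $\Delta m^2_{32}$, or 0.3–0.5% [5]. That figure is a standard deviation within a model family. The values in Table I are mostly larger, but they are worst cases over all responses.

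### 4. Limitations

We have not analysed data or simulated a detector, and we do not claim a smaller error bar than [5]. An application must add muon resolution, backgrounds, the tails of the real flux, flux uncertainties and differences between the detectors.

Theorem 3 concerns prediction from ND data. It does not exclude that a joint fit with unlimited FD statistics could do better. The inversion in Theorem 4 may be poorly conditioned, and we have not shown that it is useful at present exposures.

## VI. Summary and Conclusion

We have replaced the comparison of individual 2p2h models in [1] by statements that hold for all nuclear responses. The swap extrapolation cancels the unknown energy loss without a migration matrix. Its remaining error is bounded by ND data and corresponds to an energy shift of about $q\sigma^2/(EE_\mu)$.

For a narrow beam and negligible muon mass, this worst-case error is the smallest possible when muon data from one flux are extrapolated. For a contained sample, the direction of one hadron removes the error exactly. A reduction of the MN uncertainty below this limit must therefore draw on further information, such as nuclear theory, additional fluxes or the hadronic final state.
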